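\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\HH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\LL}{\mathcal L}
\newcommand{\RR}{\mathbb R}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\uphi}{\underline{\varphi}}
\numberwithin{equation}{section}

\begin{document}

\title{A numerical criterion for the modified and weighted $J$-equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the $J$-equation with moment map weights on a compact K\"ahler manifold with a Hamiltonian torus action. Under a concavity condition on the weights, we prove that the existence of a smooth solution, the coerciveness of the weighted $J$-functional, and the positivity of weighted intersection numbers on the invariant subvarieties are equivalent. The case of an affine weight is Takahashi's conjecture on the modified $J$-equation of Li-Shi. For a non-zero vector field, this conjecture was previously known on toric manifolds.
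\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:introduction}

This paper carries the method of Chen-Liu-Nie \cite{CLN} over to equations that involve a moment map. We study the modified $J$-equation and its weighted versions on a compact K\"ahler manifold with a torus action. We show that their solvability is decided by integrals over the invariant subvarieties. In particular, we prove a conjecture of Takahashi \cite[Conjecture~1.4]{Tak}.

The $J$-equation $\tr_{\chi_\varphi}\omega=c$ goes back to Donaldson \cite{Don} and X.~Chen \cite{XChenJ}. Its functional is the part of the K-energy that remains when the entropy is removed. Song-Weinkove \cite{SW} characterized solvability by subsolutions, and Collins-Sz\'ekelyhidi \cite{CS} characterized it by coerciveness. Lejmi-Sz\'ekelyhidi \cite{LS} conjectured a criterion of Nakai-Moishezon type. G.~Chen \cite{GChen} proved its uniform version, and the uniformity was removed by Datar-Pingali \cite{DatP} on projective manifolds and by Song \cite{Song} in general. Such criteria are now known for large classes of Hessian type equations \cite{FM,CNX,FLZZ}. In these equations, the unknown enters only through the form $\chi_\varphi$.

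The equation that plays the same role for extremal metrics is the modified $J$-equation of Li-Shi \cite{LiShi},
\begin{equation}\label{eq:modified}
 \tr_{\chi_\varphi}\omega=c+\theta(\chi_\varphi),\qquad
 c=\frac{n\int_X\omega\wedge\chi^{n-1}}{\int_X\chi^n}.
\end{equation}
Here $\theta(\chi_\varphi)$ is the Hamiltonian, with mean zero, of a vector field in the Lie algebra of a torus. It depends on the first derivatives of $\varphi$. Li-Shi proved the subsolution criterion for \eqref{eq:modified}. Takahashi \cite{Tak} proved the coerciveness criterion, conjectured a numerical one, and verified it on smooth projective toric varieties. He also observed that the conjecture does not reduce to the Monge-Amp\`ere equation even on surfaces.

Our setting is the following. Let $X$ be a compact connected complex manifold of dimension $n$ with a holomorphic action of a compact torus $T$ of dimension $k$. Let $\omega$ and $\chi$ be invariant K\"ahler forms with moment maps $m_\omega,m:X\to\RR^k$. Let $\HH$ be the space of smooth invariant functions $\varphi$ with $\chi_\varphi=\chi+dd^c\varphi>0$, where $dd^c=\sqrt{-1}\partial\bar\partial$. The moment map $m_\varphi$ of $\chi_\varphi$ is normalized by \eqref{eq:moment}, and its image is a polytope $\Pi$ independent of $\varphi$. Fix a bounded convex open set $U\supset\Pi$ and weights $v,w\in C^\infty(\overline U)$ with $v>0$. In the formalism of Lahdili \cite{Lah}, the \emph{weighted $J$-equation} is
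\begin{equation}\label{eq:weighted}
 \tr_{\chi_\varphi}\omega=W(x,m_\varphi),\qquad
 W(x,y)=\frac{w(y)-\langle dv(y),m_\omega(x)\rangle}{v(y)}.
\end{equation}
We assume that
\begin{equation}\label{eq:concave}
 y\mapsto W(x,y)\text{ is concave on }U\text{ for every }x\in X.
\end{equation}
For example, this holds if $\log v$ is affine and $w/v$ is concave. For an invariant irreducible subvariety $Y$ of dimension $0\le p\le n$, set
\begin{equation}\label{eq:Psi}
 \Psi(Y)=\int_Yv(m)\bigl(W(x,m)\,\chi^p-p\,\omega\wedge\chi^{p-1}\bigr).
\end{equation}
The subvarieties with $p=0$ are the fixed points. The weighted $J$-functional $J$ and Aubin's functional $\cA$ are defined in \eqref{eq:J} and \eqref{eq:Aubin}.

\begin{thm}\label{thm:main}
Suppose that \eqref{eq:concave} holds and that $\Psi(X)=0$. The following three statements are equivalent.
\begin{enumerate}
\item Equation \eqref{eq:weighted} has a solution $\varphi\in\HH$.
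\item For some $\delta>0$ and $C\ge0$, we have $J\ge\delta\cA-C$ on $\HH$.
\item $\Psi(Y)>0$ for every invariant irreducible subvariety $Y\subsetneq X$.
\end{enumerate}
\end{thm}

\begin{cor}[Takahashi's conjecture]\label{cor:Takahashi}
Equation \eqref{eq:modified} has a solution in $\HH$ if and only if $c+\min_X\theta(\chi)>0$ and
\[
 \int_Y\bigl((c+\theta(\chi))\,\chi^p-p\,\omega\wedge\chi^{p-1}\bigr)>0
\]
for every invariant irreducible subvariety $Y$ of dimension $1\le p\le n-1$.
\end{cor}

Takahashi combined his conjecture with the work of Delcroix-Jubert \cite{DJ} to obtain a numerical sufficient condition for the existence of extremal metrics. By Corollary~\ref{cor:Takahashi}, that result is now unconditional. We also note that \eqref{eq:concave} cannot simply be dropped. On $\mathbb P^1$ with $v=1$, a weight $w$ that is positive at the ends of $\Pi$ and negative somewhere inside satisfies (3) but not (1).

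The plan of the proof is taken from \cite{CLN}. The numerical criterion serves as the bridge from coerciveness to existence, so that no flow is needed. It is read off from the slopes of logarithmic rays, and the equations with a subsolution are shown to form a connected component of the convex set that it defines. In \cite{CLN}, closedness rests on the criterion of \cite{FLZZ}, which is not available here. The mass concentration on the diagonal of $X\times X$ used in \cite{DP,GChen} does not adapt directly either, because the diagonal is not invariant under $T\times T$.

We prove closedness by solving an auxiliary equation for every volume form, and then applying the Cauchy-Schwarz inequality and the Hahn-Banach theorem. This is a nonlinear version of an argument of Chiose \cite{Chi} and Popovici \cite{Pop} for nef classes. The resulting current is smoothed by the gluing method of B\l ocki-Ko\l odziej \cite{BK} and G.~Chen \cite{GChen}, and then averaged over $T$ as in \cite{Tak}. The error caused by the moment map is controlled by Lelong numbers.

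Section~\ref{sec:preliminaries} collects the variational formulas and the tools that we quote. Sections~\ref{sec:coercive}, \ref{sec:numerical} and \ref{sec:existence} prove $(1)\implies(2)$, $(2)\implies(3)$ and $(3)\implies(1)$, respectively. Only the last of these uses \eqref{eq:concave}.

\paragraph{Declaration on the use of AI.}
The arguments and the text of this paper were produced by an AI system.

\section{Preliminaries}
\label{sec:preliminaries}

We begin with the conventions for moment maps. Put $d^c=\frac{\sqrt{-1}}2(\bar\partial-\partial)$, and let $\xi_1,\dots,\xi_k$ be a basis of the Lie algebra of $T$. A moment map of a closed invariant real $(1,1)$-form $\chi$ is an invariant map $m$ with $dm^\alpha=-\iota_{\xi_\alpha}\chi$. Define real holomorphic vector fields $V_\alpha$ by $V_\alpha\varphi=d^c\varphi(\xi_\alpha)$, and set
\begin{equation}\label{eq:moment}
 m_\varphi=m+V\varphi,\qquad V=(V_1,\dots,V_k).
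\end{equation}
We use \eqref{eq:moment} as a definition even when $\varphi$ is not invariant. For invariant $\varphi$, Cartan's formula gives
\begin{equation}\label{eq:Cartan}
 dm_\varphi^\alpha=-\iota_{\xi_\alpha}\chi_\varphi,\qquad
 dd^cm^\alpha_\varphi=L_{V_\alpha}\chi_\varphi.
\end{equation}
For $\varphi\in\HH$, the image of $m_\varphi$ is the convex hull of its values at the fixed points \cite{At,GS}. These values do not depend on $\varphi$.

For $0\le p\le n$, define the $(p,p)$-form
\[
 G_p(\varphi)=v(m_\varphi)\bigl(W(x,m_\varphi)\chi_\varphi^p-p\,\omega\wedge\chi_\varphi^{p-1}\bigr).
\]
Thus \eqref{eq:weighted} reads $G_n(\varphi)=0$. The next lemma is a pointwise form of the variational formulas in \cite{Lah}.

\begin{lem}\label{lem:variation}
Let $\omega,\chi$ be closed invariant real $(1,1)$-forms with moment maps on a complex $T$-manifold of dimension $p\ge1$. If $\varphi_t$ is a smooth family of invariant functions with $m_{\varphi_t}\in U$, then
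\[
 \frac d{dt}G_p(\varphi_t)=p\,d\bigl(d^c\dot\varphi_t\wedge G_{p-1}(\varphi_t)\bigr).
\]
\end{lem}

\begin{proof}
The form $d^c\psi\wedge\chi_\varphi^p$ vanishes for degree reasons. Contracting it with $\xi_\alpha$ gives $(V_\alpha\psi)\chi_\varphi^p=p\,dm_\varphi^\alpha\wedge d^c\psi\wedge\chi_\varphi^{p-1}$. Hence, for every smooth function $u$ on $U$,
\begin{equation}\label{eq:basic-variation}
 \frac d{dt}\bigl(u(m_{\varphi_t})\chi_{\varphi_t}^p\bigr)
 =p\,d\bigl(d^c\dot\varphi_t\wedge u(m_{\varphi_t})\chi_{\varphi_t}^{p-1}\bigr).
\end{equation}
For every $q$, we have
\[
 G_q(\varphi)=w(m_\varphi)\chi_\varphi^q-\frac d{ds}\Big|_{s=0}v(m_\varphi+sm_\omega)(\chi_\varphi+s\omega)^q.
\]
So the lemma follows from \eqref{eq:basic-variation}, applied to $(w,\chi)$ and to $(v,\chi+s\omega)$.
\end{proof}

All resolutions in this paper are the canonical ones of \cite{BM}. They are composed of blow-ups whose centers are smooth, invariant, and lie over the singular locus, so the action of $T$ lifts. By Stokes' theorem on a resolution, $\Psi(Y)=\int_YG_p(\varphi)$ for all $\varphi\in\HH$. In particular, $\Psi(X)=0$ is necessary for solvability.

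The expression $\int_Xd\psi_1\wedge d^c\psi_2\wedge G_{n-1}$ is symmetric in $\psi_1,\psi_2$. So Lemma~\ref{lem:variation} also shows that there is a functional $J$ on $\HH$ with
\begin{equation}\label{eq:J}
 J(0)=0,\qquad \frac d{dt}J(\varphi_t)=-\int_X\dot\varphi_t\,G_n(\varphi_t).
\end{equation}
Aubin's $I-J$ functional is
\begin{equation}\label{eq:Aubin}
 \cA(\varphi)=n\int_0^1t\int_Xd\varphi\wedge d^c\varphi\wedge\chi_{t\varphi}^{n-1}\,dt.
\end{equation}

For fixed $v$, the objects $G_p$, $\Psi$ and $J$ are linear in the data $(\omega,m_\omega,w)$. We write $G^0_p$, $\Psi^0$ and $J^0$ for those of the data $(\chi,m,w_0)$, where $w_0(y)=nv(y)+\langle dv(y),y\rangle$. The contraction identity above gives $G_n^0(\varphi)=n\,d(v(m_\varphi)d^c\varphi\wedge\chi_\varphi^{n-1})$. So $J^0$ is given by \eqref{eq:Aubin} with the extra factor $v(m_{t\varphi})$, and
\begin{equation}\label{eq:model}
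 (\min v)\,\cA\le J^0\le(\max v)\,\cA,\qquad
 \Psi^0(Y)=(n-p)\int_Yv(m)\chi^p.
\end{equation}

Next we turn to subsolutions. For a positive $(1,1)$-form $\Theta$ at a point, put
\[
 Q(\Theta)=\tr_\Theta\omega,\qquad P(\Theta)=\max_H\tr_{\Theta|_H}(\omega|_H),
\]
where $H$ runs over the complex hyperplanes of the tangent space. Both functions are convex and nonincreasing in $\Theta$, and $Q-P$ is the smallest eigenvalue of $\Theta^{-1}\omega$. The trace over any proper subspace is at most $P$.

\begin{defn}
For a smooth function $\varphi$ with $\chi_\varphi>0$ and $m_\varphi\in U$, set
\[
 g(\varphi)=W(x,m_\varphi)-P(\chi_\varphi).
\]
We call $\varphi\in\HH$ a \emph{subsolution} if $g(\varphi)>0$ everywhere.
\end{defn}

Under \eqref{eq:concave}, $g$ is concave in $\varphi$. So a lower bound for $g$ on an invariant set survives averaging over $T$. We denote by $\max_\tau$ a regularized maximum \cite[Lemma~I.5.18]{Dem} that ignores every entry lying at least $\tau$ below the largest one. The other entries are called \emph{active}. If $\varphi=\max_\tau(\varphi_1,\dots,\varphi_N)$, then at each point
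\begin{equation}\label{eq:max}
 m_\varphi=\sum t_im_{\varphi_i},\qquad \chi_\varphi\ge\sum t_i\chi_{\varphi_i},\qquad t_i\ge0,\quad\sum t_i=1,
\end{equation}
with sums over the active entries. So $\varphi$ inherits any lower bound for $g$ that they share.

\begin{lem}\label{lem:h}
Let $Y\subsetneq X$ be an invariant subvariety. There is a smooth invariant function $h\ge0$ with zero set $Y$ such that:
\begin{enumerate}
\item $dd^c\log h\ge-C\chi$ and $|V\log h|\le C$ on $X\setminus Y$;
\item $dd^ch\ge0$ at the points of $Y$, and its kernel along $Y_{\rm reg}$ is the tangent space of $Y$;
\item if $\pi:\widetilde X\to X$ is an equivariant modification with $\widetilde X$ smooth and $\mathcal I_Y\mathcal O_{\widetilde X}=\mathcal O(-E)$, then $h\circ\pi=|s_E|^2$ for a smooth Hermitian metric on $\mathcal O(E)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $h_0=\sum_{i,j}\eta_i^2|f_{ij}|^2$, where $f_{ij}$ are local generators of the reduced ideal $\mathcal I_Y$ and $\eta_i^2$ is a partition of unity. By \cite[Lemma~2.1]{DP}, $dd^c\log h_0\ge-C\chi$. Since $Y$ is invariant, $V_\alpha f_{ij}\in\mathcal I_Y$, and so $|Vh_0|\le Ch_0$. Properties (2) and (3) are clear for $h_0$. Let $h$ be the average of $h_0$ over $T$. All the properties pass to $h$. For the first one, this is because the logarithm of an average of exponentials of $C\chi$-psh functions is $C\chi$-psh.
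\end{proof}

We will use the following approximate geodesics.

\begin{thm}[X.~Chen \cite{XChenGeo}]\label{thm:geodesic}
For $\varphi_0,\varphi_1\in\HH$ and $\eps>0$, there is a unique smooth path of K\"ahler potentials with these endpoints such that
\[
 \bigl(\ddot\varphi_t-|\partial\dot\varphi_t|^2_{\chi_{\varphi_t}}\bigr)\chi_{\varphi_t}^n=\eps\chi^n.
\]
By uniqueness, the path lies in $\HH$.
\end{thm}

Finally, let $\LL$ be a real second order elliptic operator without zeroth order term on a compact connected manifold, and let $e>0$ be a smooth function. Then
\begin{equation}\label{eq:linear}
 (C^{2,\gamma}/\RR)\times\RR\to C^{\gamma},\qquad(\psi,b)\mapsto\LL\psi-be
\end{equation}
has index zero and is injective by the maximum principle, so it is an isomorphism. If $\LL$ and $e$ are invariant, it restricts to an isomorphism between the invariant subspaces.

\section{Existence implies coerciveness}
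\label{sec:coercive}

We prove $(1)\implies(2)$ by perturbing the equation and using convexity along geodesics, as in \cite{CS,Tak,CLN}.

\begin{lem}\label{lem:minimum}
A solution $\varphi_0\in\HH$ of \eqref{eq:weighted} minimizes $J$ on $\HH$. This does not require \eqref{eq:concave}.
\end{lem}

\begin{proof}
In a frame where $\chi_\varphi$ is the identity and $\omega=\operatorname{diag}(\mu_i)$,
\[
 n\,d\psi\wedge d^c\psi\wedge G_{n-1}(\varphi)
 =v\sum_i|\psi_i|^2(W-Q+\mu_i)\,\chi_\varphi^n\ge|\partial\psi|^2_{\chi_\varphi}G_n(\varphi).
\]
Join $\varphi_0$ to $\varphi_1\in\HH$ by the path of Theorem~\ref{thm:geodesic}. By Lemma~\ref{lem:variation},
\[
 \frac{d^2}{dt^2}J(\varphi_t)
 =-\int_X\ddot\varphi_tG_n+n\int_Xd\dot\varphi_t\wedge d^c\dot\varphi_t\wedge G_{n-1}
 \ge-\eps\int_Xv\,(W-Q)\chi^n\ge-C\eps.
\]
Here $C$ is independent of $\eps$, because $v,W$ are bounded and $Q>0$. The first derivative vanishes at $t=0$. Letting $\eps\to0$ gives $J(\varphi_1)\ge J(\varphi_0)$.
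\end{proof}

\begin{proof}[Proof of $(1)\implies(2)$]
For small $\delta>0$, consider the data $(\omega-\delta\chi,\,m_\omega-\delta m,\,w-\delta w_0)$, and write $W_\delta,Q_\delta$ for the corresponding functions. At $\delta=0$, the linearization of
\[
 (\varphi,b)\mapsto W_\delta(x,m_\varphi)-Q_\delta(\chi_\varphi)-b
\]
at the given solution has the form \eqref{eq:linear}. By the implicit function theorem and elliptic regularity, this map has a zero in $\HH\times\RR$ for small $\delta$. Since $(\Psi-\delta\Psi^0)(X)=0$, the constant $b$ vanishes. By Lemma~\ref{lem:minimum}, $J-\delta J^0$ is bounded below, and (2) follows from \eqref{eq:model}.
\end{proof}

\section{Coerciveness implies the numerical inequalities}
\label{sec:numerical}

We test $J$ on the logarithmic rays of \cite[Section~4]{CLN}. Since our weights need not be polynomials, we compute the slope with Lemma~\ref{lem:variation} on the superlevel sets of $h$.

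\begin{lem}\label{lem:slope}
Suppose that $\Psi(X)=0$; the form $\omega$ need not be positive. Let $Y$ be an invariant irreducible subvariety of dimension $p=n-r<n$, and let $h$ be as in Lemma~\ref{lem:h}. For small $a>0$, the functions $\varphi_t=a\log(1+e^th)$ lie in $\HH$, and
\[
 \lim_{t\to\infty}\frac d{dt}J(\varphi_t)
 =\frac{(2\pi)^r}{r+1}\binom npa^{r+1}\Psi(Y)+O(a^{r+2}).
\]
\end{lem}

\begin{proof}
Put $\ell=\log h$. By Lemma~\ref{lem:h}(1), for small $a$ we have $\varphi_t\in\HH$, and $m_{s\ell}$ lies in a compact subset of $U$ for $0\le s\le a$.

Let $\pi:\widetilde X\to X$ be the blow-up of $\mathcal I_Y$ followed by a resolution, and write $\mathcal I_Y\mathcal O_{\widetilde X}=\mathcal O(-E)$. Over $X\setminus Y_{\rm sing}$, this is the usual blow-up of a submanifold. On $\widetilde X$ we have $dd^c\ell=2\pi[E]-\theta_E$ with $\theta_E$ smooth. Also $V\ell$ is smooth, because $E$ is invariant. So the forms $G_q(s\ell)$ extend smoothly from $X\setminus Y$ to $\widetilde X$, with $\chi_{s\ell}=\pi^*\chi-s\theta_E$. Set
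\[
 \Phi(s)=\int_{\widetilde X}G_n(s\ell),\qquad\Phi(0)=\Psi(X)=0.
\]

We have $0\le\dot\varphi_t<a$, and $d\varphi_t=\dot\varphi_t\,d\ell$ off $Y$. For $0<s<a$, consider
\[
 \Omega_{s,t}=\{\dot\varphi_t>s\}=\Bigl\{\ell>\log\frac s{a-s}-t\Bigr\}.
\]
The differential of $\varphi_t-s\ell$ vanishes on $\partial\Omega_{s,t}$, and this boundary is smooth for almost every $s$. For such $s$, Lemma~\ref{lem:variation} along the segment from $s\ell$ to $\varphi_t$ and Stokes' theorem show that $G_n(\varphi_t)$ and $G_n(s\ell)$ have the same integral over $\Omega_{s,t}$. By Fubini's theorem and dominated convergence,
\begin{equation}\label{eq:slope}
 \frac d{dt}J(\varphi_t)=-\int_0^a\int_{\Omega_{s,t}}G_n(s\ell)\,ds
 \longrightarrow-\int_0^a\Phi(s)\,ds\qquad(t\to\infty).
\end{equation}

Off $E$, Lemma~\ref{lem:variation} gives $\frac d{ds}G_n(s\ell)=n\,d(d^c\ell\wedge G_{n-1}(s\ell))$. As a current on $\widetilde X$, the right side has the extra term $2\pi n[E]\wedge G_{n-1}(s\ell)$, and its total integral is zero. Therefore
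\[
 \Phi'(s)=-2\pi n\int_EG_{n-1}(s\ell).
\]
A form of degree greater than $2p$ pulled back from $X$ vanishes on $E$. Expanding in $s$, and using $m_{s\ell}=m+O(s)$ and $(n-1)\binom{n-2}{p-1}=p\binom{n-1}p$, we get
\[
 \int_EG_{n-1}(s\ell)=\binom{n-1}ps^{r-1}\int_E\pi^*G_p(0)\wedge(-\theta_E)^{r-1}+O(s^r).
\]
The components of $E$ over $Y_{\rm sing}$ do not contribute to the last integral. Over $Y_{\rm reg}$, $E$ is a $\mathbb P^{r-1}$-bundle, and $(-\theta_E)^{r-1}$ has integral $(2\pi)^{r-1}$ on each fiber. So that integral equals $(2\pi)^{r-1}\Psi(Y)$. Integrating twice in $s$ and using \eqref{eq:slope} proves the lemma.
\end{proof}

\begin{proof}[Proof of $(2)\implies(3)$]
By (2) and \eqref{eq:model}, $J-\delta'J^0$ is bounded below for some $\delta'>0$. So its limiting slope along each ray of Lemma~\ref{lem:slope} is nonnegative. Apply that lemma to the data of $J-\delta'J^0$ and let $a\to0$. We obtain
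\[
 \Psi(Y)\ge\delta'\Psi^0(Y)=\delta'(n-p)\int_Yv(m)\chi^p>0.\qedhere
\]
\end{proof}

\section{The numerical inequalities imply existence}
\label{sec:existence}

We now fix $X,\omega,\chi,v$ and let $w$ vary. Let $\mathcal W$ be the set of weights $w$ that satisfy \eqref{eq:concave} and $\Psi(X)\ge0$, with the topology of uniform convergence. Put
\begin{align*}
 \mathcal N&=\{w\in\mathcal W:\Psi(Y)>0\text{ for every invariant irreducible }Y\subsetneq X\},\\
 \mathcal S&=\{w\in\mathcal N:\text{there is a subsolution}\}.
\end{align*}
The sets $\mathcal W$ and $\mathcal N$ are convex. The connected component principle takes the following form.

\begin{thm}\label{thm:component}
$\mathcal S=\mathcal N$.
\end{thm}

The main point is that $\mathcal S$ is closed in $\mathcal N$. We deduce this from the next proposition.

\begin{prop}\label{prop:key}
Let $w\in\mathcal N$. Suppose that for every $\eps>0$ there is $\varphi_\eps\in\HH$ with $g(\varphi_\eps)>-\eps$. Let $Y\subseteq X$ be an invariant irreducible subvariety. Then there are $\delta>0$ and an invariant analytic subset $Z_Y\subsetneq Y$ with the following property. For every $\eps>0$ and every compact $S\subset Y\setminus Z_Y$, there is $\varphi\in\HH$ with
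\[
 g(\varphi)>-\eps\ \text{ on }X,\qquad g(\varphi)>\delta\ \text{ on }S.
\]
\end{prop}

\subsection{An auxiliary equation}

In this subsection, $M$ is a compact connected complex $T$-manifold of dimension $p\ge1$. The forms $\omega,\chi$ are invariant K\"ahler forms on $M$, and $\chi$ has a moment map with image in $U$. The function $W$ is any smooth function on $M\times\overline U$ that is invariant in $x$ and concave in $y$. We keep the notation $\HH,P,Q,g$. Given a smooth positive invariant volume form $\rho$ of total mass one and constants $a,\kappa\ge0$, we consider
\begin{equation}\label{eq:aux}
 Q(\chi_\varphi)+\frac{a\rho-\kappa\omega^p}{\chi_\varphi^p}=W(x,m_\varphi).
\end{equation}
A small negative volume term also appears in \cite{CS,GChen,Tak}. The estimates below follow the pattern of \cite{SW,LiShi}.

\begin{lem}\label{lem:estimates}
Let $\uphi$ be a subsolution, let $K\ge1$, and let $0\le\kappa\le(2pK^p)^{-1}$. Suppose that $\varphi\in\HH$ solves \eqref{eq:aux}, with $\sup\varphi=0$ and $Q(\chi_\varphi)\le K$. Then $\varphi$ is bounded in $C^\infty$. The bounds depend only on the background data, $\uphi$, $K$, a positive lower bound for $g(\uphi)$, an upper bound for $a$, and $C^\infty$ bounds for $W$ and $\log(\rho/\omega^p)$.
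\end{lem}

\begin{proof}
Put $f=a\rho/\omega^p-\kappa$, $D=\omega^p/\chi_\varphi^p$ and $\Lambda=\tr_\omega\chi_\varphi$. The equation is $Q+fD=W$. At a point, take normal coordinates for $\omega$ in which $\chi_\varphi=\operatorname{diag}(1/\mu_i)$ with $\mu_1\ge\dots\ge\mu_p$. Since $\mu_i\le K$, we have
\begin{equation}\label{eq:small}
 \Lambda\ge K^{-1},\qquad\kappa D\le\frac{\mu_p}{2p},\qquad|fD|\le C\mu_p.
\end{equation}
The linearization of $W-Q-fD$ is
\[
 \LL=\sum_iF_i\,\partial_i\partial_{\bar i}+\sum_\alpha W_\alpha V_\alpha,\qquad
 F_i=\mu_i^2+fD\mu_i,\qquad W_\alpha=\frac{\partial W}{\partial y^\alpha}(x,m_\varphi),
\]
and $\mu_i^2/2\le F_i\le C$.

We first bound $\LL\log\Lambda$ from below. Write $\Delta=\tr_\omega dd^c$, $B_{lij}=\partial_l(\chi_\varphi)_{i\bar j}$ and $H_i=\sum_l\partial_l\partial_{\bar l}(\chi_\varphi)_{i\bar i}$. Then
\begin{align*}
 \Delta Q&=-\sum\mu_i^2H_i+\sum(\mu_i^2\mu_j+\mu_i\mu_j^2)|B_{lij}|^2+O(1),\\
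 \Delta\log D&=-\sum\mu_iH_i+\sum\mu_i\mu_j|B_{lij}|^2+O(1),\\
 \Delta(fD)&\ge fD\,\Delta\log D-\kappa D|\partial\log D|^2-C.
\end{align*}
In the last line we applied $\Delta u\ge u\Delta\log u$ to $u=D\rho/\omega^p$. By \eqref{eq:small},
\[
 \kappa D|\partial\log D|^2\le p\kappa D\sum\mu_i^2|B_{lii}|^2\le\sum\mu_i\mu_j^2|B_{lij}|^2.
\]
Adding these, we get
\begin{equation}\label{eq:left}
 \Delta(Q+fD)\ge-\sum F_iH_i+\sum F_i\mu_j|B_{lij}|^2-C.
\end{equation}
By \eqref{eq:Cartan}, $|dm_\varphi|\le C\Lambda$ and $\Delta m_\varphi^\alpha=V_\alpha\Lambda+O(\Lambda)$. The term of $\Delta(W(x,m_\varphi))$ that is quadratic in $dm_\varphi$ is nonpositive by concavity. Hence
\begin{equation}\label{eq:right}
 \Delta\bigl(W(x,m_\varphi)\bigr)\le\sum W_\alpha V_\alpha\Lambda+C\Lambda.
\end{equation}
Since $\chi_\varphi$ is closed, $\partial_i\partial_{\bar i}\Lambda=H_i+O(\Lambda)$ and
\[
 |\partial_i\Lambda|^2=\Bigl|\sum_jB_{jij}\Bigr|^2\le\Lambda\sum_j\mu_j|B_{jij}|^2.
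\]
Together with \eqref{eq:left} and \eqref{eq:right}, this gives $\LL\log\Lambda\ge-C$.

Let $\psi=\varphi-\uphi$, and let $\underline\chi_i$ be the diagonal entries of $\chi_{\uphi}$. Concavity gives
\[
 -\sum W_\alpha V_\alpha\psi\ge W(x,m_{\uphi})-W(x,m_\varphi).
\]
Using the equation and \eqref{eq:small}, we find
\begin{align*}
 -\LL\psi&\ge\sum_{i<p}(\mu_i^2\underline\chi_i-2\mu_i)+W(x,m_{\uphi})-C\mu_p\\
 &\ge W(x,m_{\uphi})-\sum_{i<p}\frac1{\underline\chi_i}-C\mu_p\ \ge\ g(\uphi)-C\mu_p.
\end{align*}
So for a large constant $A$, $\mu_p$ has a positive lower bound at a maximum point of $\log\Lambda-A\psi$. It follows that $\Lambda\le Ce^{A(\psi-\inf\psi)}$.

The function $z=e^{-2A(\psi-\inf\psi)}$ has maximum $1$ and satisfies $-\Delta z\le C\sqrt z$. The Green function, normalized to be nonnegative, lies in $L^q$ for some $q>1$. So Green's formula at the maximum point and H\"older's inequality give $\int_Mz\,\omega^p\ge C^{-1}$. Thus $\psi\le\inf\psi+C$ on a set of measure at least $C^{-1}$. Since $\int_M(\sup\psi-\psi)\omega^p\le C$, the oscillation of $\psi$ is bounded, and so is $\Lambda$.

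Now $\varphi$ is bounded in $C^{1,\gamma}$, so $W(x,m_\varphi)$ is bounded in $C^\gamma$. On the convex set $\{Q\le K\}$, the second derivative of $Q+fD$ in a non-zero Hermitian direction $B$ is
\[
 2\sum\mu_i^2\mu_j|B_{ij}|^2+fD\Bigl(\sum\mu_i\mu_j|B_{ij}|^2+\bigl(\sum\mu_iB_{ii}\bigr)^2\Bigr),
\]
which is positive by \eqref{eq:small}. Hence $-Q-fD$ is concave and uniformly elliptic near the compact convex set $\{Q\le K,\ \Lambda\le C\}$. For such equations in the complex Hessian with H\"older data, \cite[Theorem~1.2]{TWWY} gives a $C^{2,\gamma'}$ bound. The Schauder estimates give the higher bounds.
\end{proof}

\begin{lem}\label{lem:solve}
Suppose that there are a subsolution and a constant $b>0$ such that
\begin{equation}\label{eq:mass}
 \int_Mv(m_\varphi)\bigl(W(x,m_\varphi)-Q(\chi_\varphi)\bigr)\chi_\varphi^p\ge b\qquad\text{for all }\varphi\in\HH.
\end{equation}
Let $K\ge1+\sup|W|$ and $0\le\kappa\le(2pK^p)^{-1}$. Then for every $\rho$ there is a solution $(\varphi,a)$ of \eqref{eq:aux} with $Q(\chi_\varphi)\le K$ and
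\[
 a\max v\ge b+\kappa\,(\min v)\int_M\omega^p.
\]
\end{lem}

\begin{proof}
Every solution satisfies
\begin{equation}\label{eq:a}
 a\int_Mv(m_\varphi)\rho=\int_Mv(m_\varphi)(W-Q)\chi_\varphi^p+\kappa\int_Mv(m_\varphi)\omega^p.
\end{equation}
This gives the stated lower bound for $a$, and also an upper bound.

Choose $t_0\ge0$ with $Q(\chi_{\uphi})<W(x,m_{\uphi})+t_0$, where $\uphi$ is the subsolution. Then $\uphi$ solves \eqref{eq:aux} for $W+t_0$, with $\kappa=0$ and some $(a_0,\rho_0)$. We use the continuity method in the unknowns $(\varphi,a)$. First we move $(W+t_0,\rho_0)$ linearly to $(W,\rho)$, keeping $\kappa=0$. Then we increase $\kappa$ to the required value.

On the first part of the path, $Q\le K+t_0$, and $Q<K$ at its end. On the second part, $Q\le K$ implies $Q\le W+\kappa K^p<K$, so this bound persists. The linearization has the form \eqref{eq:linear} with $e=\rho/\chi_\varphi^p$, which gives openness. Since $\uphi$ is a subsolution along the whole path, Lemma~\ref{lem:estimates} gives closedness.
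\end{proof}

\subsection{A gain outside a set of small measure}

We return to Proposition~\ref{prop:key}, and suppose that $p=\dim Y\ge1$. Let $\pi:M\to Y$ be the strict transform of $Y$ in an embedded resolution, and put $E=\pi^{-1}(Y_{\rm sing})$. We omit $\pi^*$ from the notation.

The resolution carries an effective divisor whose support is the exceptional locus and whose negative is relatively ample. Let $\psi\le0$ be a small multiple of the logarithm of a suitable invariant norm of its defining section, restricted to $M$. Then $\chi+dd^c\psi$ is the sum of an invariant K\"ahler form $\sigma$ on $M$ and a positive current supported on $E$. The Lelong numbers of $\psi$ on $E$ are at least some $\nu_0>0$. The moment map $m_\sigma=m+V\psi$ of $\sigma$ is smooth and has values in $U$. If $Y$ is smooth, we simply take $M=Y$, $\psi=0$ and $\sigma=\chi$.

For $x\in M$, a positive $(1,1)$-form $\Theta$ at $x$, and $y\in U$, define
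\[
 \Gamma(x,\Theta,y)=\begin{cases}W(x,y)-\tr_\Theta\omega,&Y\ne X,\\ W(x,y)-P(\Theta),&Y=X.\end{cases}
\]
This function is concave in $(\Theta,y)$ and nondecreasing in $\Theta$. For $\varphi\in\HH$, we have $\Gamma(x,\chi_\varphi,m_\varphi)\ge g(\varphi)$ on $M\setminus E$.

\begin{lem}\label{lem:duality}
There are $\delta>0$, numbers $s_j\ge0$ tending to $0$, and smooth invariant functions $\varphi_j$ on $M$, such that
\[
 \Theta_j=\chi+s_j\sigma+dd^c\varphi_j>0,\qquad y_j=m+s_jm_\sigma+V\varphi_j
\]
satisfy $\Gamma(x,\Theta_j,y_j)\ge4\delta-e_j$, where $e_j\ge0$ and $e_j\to0$ in $L^2$.
\end{lem}

\begin{proof}
For small $s\ge0$ and an invariant K\"ahler potential $\varphi$ of $\chi+s\sigma$, write
\[
 \Theta_\varphi=\chi+s\sigma+dd^c\varphi,\qquad\Gamma_\varphi=\Gamma(x,\Theta_\varphi,m_\varphi+sm_\sigma).
\]
The moment map $m_\varphi+sm_\sigma$ takes values within $O(s)$ of $\Pi$. We claim that there is $a_*>0$ with the following property. For $0<\eps\le1$, for all small $s>0$ (or for $s=0$ if $Y=X$), and for every $\rho$, some $\varphi$ satisfies
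\begin{equation}\label{eq:gain}
 \Gamma_\varphi+2\eps\ge a_*\frac{\rho}{\Theta_\varphi^p}.
\end{equation}

Suppose first that $Y\ne X$. We apply Lemma~\ref{lem:solve} on $M$ to $\omega_s=\omega+s^2\sigma$, $\chi+s\sigma$ and $W+2\eps$, with $\kappa=0$. The trace of $\omega_s$ with respect to $\chi_{\varphi_\eps}+s\sigma$ is at most $W(x,m_{\varphi_\eps})+\eps+ps$. So $\varphi_\eps$ is a subsolution for small $s$. Let $W_s$ be defined by \eqref{eq:weighted} with $m_\omega+s^2m_\sigma$ in place of $m_\omega$. By Lemma~\ref{lem:variation}, the integral in \eqref{eq:mass} for $W_s$ is independent of $\varphi$, and it tends to $\Psi(Y)>0$ as $s\to0$. Since $W_s\le W+2\eps$ for small $s$, \eqref{eq:mass} holds for $W+2\eps$ with $b=\Psi(Y)/2$. As $\omega\le\omega_s$, the solution satisfies \eqref{eq:gain} with $a_*=\Psi(Y)/(2\max v)$.

Suppose next that $Y=X$. We apply Lemma~\ref{lem:solve} to $\omega$, $\chi$ and $W+2\eps$, with $K=3+\sup|W|$ and $\kappa=(2nK^n)^{-1}$. Here $\varphi_\eps$ is a subsolution, and \eqref{eq:mass} holds because $\Psi(X)\ge0$. The solution satisfies
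\[
 \Gamma_\varphi+2\eps=(Q-P-\kappa D)+\frac{a\rho}{\chi_\varphi^n},
\]
and the bracket is nonnegative by \eqref{eq:small}. This gives \eqref{eq:gain} with $a_*=\kappa\frac{\min v}{\max v}\int_X\omega^n$. The claim is proved.

Put $\delta=a_*/(8\int_Y\chi^p)$ and $\eps=\min\{\delta,1\}$. Integrate \eqref{eq:gain} against $\rho$. For small $s$, the Cauchy-Schwarz inequality gives
\begin{equation}\label{eq:CS}
 \int_M\Gamma_\varphi\,\rho\ge\frac{a_*}{\int_M(\chi+s\sigma)^p}-2\eps\ge4\delta,
 \qquad\text{while}\quad-2\le\Gamma_\varphi\le\sup W.
\end{equation}

Fix such an $s$. Let $\mathcal C$ be the set of invariant functions in $L^2(M,\sigma^p)$ that lie below some $\Gamma_\varphi$. It is convex, because $\Gamma_\varphi$ is concave in $\varphi$. Suppose that the constant $4\delta$ is not in its closure. By the Hahn-Banach theorem, there is an invariant $q\in L^2$ with
\[
 \sup_{f\in\mathcal C}\int_Mfq\,\sigma^p<4\delta\int_Mq\,\sigma^p.
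\]
The set $\mathcal C$ is stable under subtracting nonnegative invariant functions, so $q\ge0$. Also $q\ne0$, so we may assume that $q\sigma^p$ has mass one. Approximate $q\sigma^p$ in $L^1$ by volume forms $\rho$ as above. The corresponding functions $\Gamma_\varphi$ are uniformly bounded, so \eqref{eq:CS} shows that the supremum is at least $4\delta$. This is a contradiction.

Thus $4\delta\in\overline{\mathcal C}$. Apply this for a sequence $s_j\to0$, with $s_j=0$ if $Y=X$.
\end{proof}

\subsection{Smoothing and extension}

\begin{lem}\label{lem:smoothing}
There is an invariant analytic set $Z'$ with $E\subset Z'\subsetneq M$ that has the following property. For every $\eps>0$ and every compact $S\subset M\setminus Z'$, there is a smooth invariant function $\zeta$ on $M$, vanishing near $E$, such that $\varphi=\varphi_\eps+\zeta$ satisfies
\[
 \chi_\varphi>0,\quad m_\varphi\in U,\quad\Gamma(x,\chi_\varphi,m_\varphi)>-\eps\quad\text{on }M\setminus E,
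\]
and $\Gamma(x,\chi_\varphi,m_\varphi)\ge2\delta$ on $S$.
\end{lem}

\begin{proof}
\emph{Step 1: a current.} Normalize $\sup\varphi_j=0$ and pass to a subsequence that converges in $L^1$ to an invariant $\chi$-psh function $\varphi_\infty$. For a small fixed $\eta>0$, set
\[
 u=(1-\eta)\varphi_\infty+\eta\psi\le0,\quad
 \Theta_j'=(1-\eta)\Theta_j+\eta\sigma,\quad y_j'=(1-\eta)y_j+\eta m_\sigma.
\]
By concavity, $\Gamma(x,\Theta'_j,y'_j)\ge3\delta-e_j$. The maps $y_j'$ take values in a fixed compact convex subset of $U$, and they converge weakly to $y=m+Vu$. The forms $\Theta_j'$ converge weakly to a current $\Theta$ with $\eta\sigma\le\Theta\le\chi+dd^cu$.

Choose finitely many coordinate balls $\{|z^{(i)}|<4\}$, $i\ge1$, whose unit balls cover $M$, and put $B_i=\{|z^{(i)}|<2\}$. A subscript $(i,r)$ denotes convolution in the $i$th chart with a standard kernel $\vartheta_r$ supported in the ball of radius $r$. In each chart, $\Gamma$ is Lipschitz in all its variables on the region where the form is at least $\eta\sigma/2$. Freezing $x$, applying Jensen's inequality and letting $j\to\infty$, we obtain
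\begin{equation}\label{eq:Jensen}
 \Gamma(x,\Theta_{i,r},y_{i,r})\ge3\delta-Cr\qquad\text{on }\overline B_i.
\end{equation}
We will choose small constants $\tau$, $c$ and $r$, in this order. The constants $C$ do not depend on them, nor on $\eps$ and $S$.

\emph{Step 2: points of small oscillation.} For $x\in\overline B_i$ and $r\le1$, let $\hat u_i(x,r)$ be the maximum of $u$ on the closed coordinate ball $B_i(x,r)$. This function is continuous, and it is convex and nondecreasing in $\log r$. The quotient
\begin{equation}\label{eq:Lelong}
 \frac{\hat u_i(x,1)-\hat u_i(x,r)}{|\log r|}
\end{equation}
decreases to the Lelong number $\nu(u,x)$ as $r\downarrow0$. Fix $L\ge3$ such that $B_i(x,r)\subset B_l(x,Lr)$ whenever $x\in\overline B_i\cap\overline B_l$ and $r$ is small.

Call $x$ \emph{high} if $\hat u_l(x,r)\ge2c\log r$ for some $l$ with $x\in\overline B_l$. Let $x\in\overline B_i$ be high. Then $\hat u_i(x,Lr)\ge2c\log r$ and $\hat u_i(x,1)\le0$. By convexity, for small $r$,
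\begin{equation}\label{eq:increment}
 \hat u_i(x,Lr)-\hat u_i(x,r)\le3c\log L.
\end{equation}
Let $x_0$ be a maximum point of $u$ on $B_i(x,r)$. The function $\hat u_i(x,Lr)-u$ is nonnegative and superharmonic on $B_i(x_0,2r)$, and this ball contains $B_i(x,r)$. So the mean value inequality and \eqref{eq:increment} give
\begin{equation}\label{eq:oscillation}
 r^{-2p}\int_{B_i(x,r)}|u-\hat u_i(x,r)|\le Cc.
\end{equation}
By \eqref{eq:increment}, \eqref{eq:oscillation} and the choice of $L$, at a high point $x\in\overline B_i\cap\overline B_l$ we have
\begin{equation}\label{eq:charts}
 |u_{i,r}(x)-\hat u_i(x,r)|\le Cc,\qquad|u_{i,r}(x)-u_{l,r}(x)|\le Cc.
\end{equation}
The same oscillation bound controls the moment map. Integration by parts gives
\begin{multline*}
 V_\alpha(u_{i,r})(x)-(V_\alpha u)_{i,r}(x)\\
 =-\int\bigl(u(x')-\hat u_i(x,r)\bigr)\operatorname{div}_{x'}\bigl[(V_\alpha(x)-V_\alpha(x'))\vartheta_r(x-x')\bigr]dx'.
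\end{multline*}
The divergence is $O(r^{-2p})$. So at a high point this difference is at most $Cc$ in absolute value.

Put $f_i=u_{i,r}-\tau|z^{(i)}|^2$. At a high point of $\overline B_i$, we now have
\[
 \chi_{f_i}\ge\Theta_{i,r}-C(r+\tau)\sigma,\qquad|m_{f_i}-y_{i,r}|\le C(r+\tau+c).
\]
Fix $\tau$ small. Then fix $c$ small, with $3c\le\eta\nu_0$ and with $Cc\le\tau$ in \eqref{eq:charts}. By \eqref{eq:Jensen}, for all small $r$,
\begin{equation}\label{eq:pieces}
 \chi_{f_i}>0,\quad m_{f_i}\in U,\quad\Gamma(x,\chi_{f_i},m_{f_i})\ge2\delta\qquad\text{at the high points of }\overline B_i.
\end{equation}
Set $Z'=\{x:\nu(u,x)\ge c/2\}$. This is a proper analytic subset by Siu's theorem \cite{Siu}. It is invariant, it contains $E$, and it does not depend on $\eps$ or $S$.

\emph{Step 3: gluing.} Let $\eps$ and $S$ be given. We may assume that $S$ is invariant. Put $f_0=\varphi_\eps+c\log r$, and let $f(x)$ be $\max_{\tau/2}$ of $f_0(x)$ and of the $f_i(x)$ with $x\in B_i$. We take $r$ small, depending on $\eps$ and $S$.

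At a point that is not high, $f_i<2c\log r<f_0-\tau$ for all $i\ge1$. At a high point of $\partial B_i$, \eqref{eq:charts} gives $f_i\le f_l-2\tau$, where the $l$th unit ball contains the point. So $f_i$ is inactive near $\partial B_i$, and $f$ is smooth. Moreover, the $f_i$ with $i\ge1$ are active only at high points.

For $x\in E$, we have $\hat u_i(x,r)\le\eta\nu_0\log r<2c\log r$. So $x$ is not high, and $f=f_0$ near $E$. On $S\cap\overline B_i$, compactness shows that \eqref{eq:Lelong} is less than $c/2$ for small $r$. So these points are high, and by \eqref{eq:charts} they satisfy
\[
 f_i\ge\tfrac c2\log r-C>f_0+\tau.
\]
Thus $f_0$ is inactive on $S$. By \eqref{eq:max} and \eqref{eq:pieces}, $f$ satisfies all the required inequalities. They survive averaging over $T$, so we let $\zeta$ be the average of $f-f_0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
For $Y=X$, this is Lemma~\ref{lem:smoothing}. Let $0<\dim Y<n$, and put $Z_Y=\pi(Z')$. Given $\eps$ and $S$, Lemma~\ref{lem:smoothing} provides a function $\zeta$ with compact support in $Y_{\rm reg}$. Extend it to a smooth invariant function with compact support in $X\setminus Y_{\rm sing}$. With $h$ as in Lemma~\ref{lem:h}, set
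\[
 \varphi'=\varphi_\eps+\zeta+Ah,\qquad A>0.
\]
At the points of $Y$ outside $\operatorname{supp}\zeta$, we have $\chi_{\varphi'}\ge\chi_{\varphi_\eps}$ and $m_{\varphi'}=m_{\varphi_\eps}$. So $g(\varphi')>-\eps$ there.

Along $Y_{\rm reg}$, the fields $V_\alpha$ are tangent to $Y$, so $m_{\varphi'}$ is the moment map in Lemma~\ref{lem:smoothing}. Consider a compact subset of $Y_{\rm reg}$. By Lemma~\ref{lem:h}(2) and block inversion, $\chi_{\varphi'}$ is positive there for large $A$, and $Q(\chi_{\varphi'})$ converges uniformly, as $A\to\infty$, to the trace of $\omega|_Y$ with respect to $\chi_{\varphi_\eps+\zeta}|_Y$. Since $P\le Q$, for large $A$ we get
\begin{equation}\label{eq:onY}
 \chi_{\varphi'}>0,\quad m_{\varphi'}\in U,\quad g(\varphi')>-\eps\quad\text{on }Y,\qquad g(\varphi')>\delta\quad\text{on }S.
\end{equation}
If $Y$ is a fixed point $x$, then \eqref{eq:onY} holds with $\zeta=0$, $Z_Y=\emptyset$ and $2\delta=W(x,m(x))>0$, because $Q(\chi_{\varphi'})\to0$ at $x$.

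The first three conditions in \eqref{eq:onY} hold on the closure of an invariant neighborhood $N$ of $Y$. Put $\varphi''=\varphi_\eps+\eta'\log h+A'$. By Lemma~\ref{lem:h}(1), for small $\eta'>0$ the same three conditions hold for $\varphi''$ on $X\setminus Y$. Choose $A'$ so that $\varphi''>\varphi'+2$ on $\partial N$. Let $\varphi$ be $\max_1(\varphi',\varphi'')$ on $N$, and $\varphi''$ outside $N$. Then $\varphi=\varphi'$ near $Y$. By \eqref{eq:max}, $\varphi$ lies in $\HH$ and has the required properties.
\end{proof}

\subsection{The connected component argument}

\begin{proof}[Proof of Theorem~\ref{thm:component}]
Let $w\in\mathcal N$. Replacing $w$ by $w+tv$ adds $t$ to $W$, so $w+tv\in\mathcal S$ for large $t$. A subsolution remains one under small changes of $w$. So $\mathcal S$ is non-empty and open in the connected set $\mathcal N$, and it remains to show that it is closed.

Let $w\in\mathcal N$ be a limit of elements of $\mathcal S$. Their subsolutions provide the functions $\varphi_\eps$ in Proposition~\ref{prop:key}. Call an invariant analytic set $Z\subset X$ \emph{good} if there is $\delta_Z>0$ with the following property: for every $\eps>0$ and every compact $S\subset X\setminus Z$, some $\varphi\in\HH$ has $g(\varphi)>-\eps$ on $X$ and $g(\varphi)>\delta_Z$ on $S$. The set $X$ is good. Since $X$ is compact, there is a minimal good set $Z$.

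Suppose that $Z\neq\emptyset$, and let $Y$ be an irreducible component of $Z$. It is invariant because $T$ is connected. Take $\delta$ and $Z_Y$ from Proposition~\ref{prop:key}. Let $Z_1\subsetneq Z$ be the union of $Z_Y$ and the other components of $Z$, and put $\delta_1=\min\{\delta,\delta_Z\}$.

Let $0<\eps<\delta_1/2$, and let $S\subset X\setminus Z_1$ be compact. Then $S\cap Z$ is a compact subset of $Y\setminus Z_Y$. So there is $\varphi_1\in\HH$ with $g(\varphi_1)>-\eps$ on $X$ and $g(\varphi_1)>\delta_1$ on an open set $N\supset S\cap Z$. Since $Z$ is good, there is $\varphi_2\in\HH$ with $g(\varphi_2)>-\eps$ on $X$ and $g(\varphi_2)>\delta_1$ on $S\setminus N$. By concavity, $\varphi=(\varphi_1+\varphi_2)/2$ has $g(\varphi)>-\eps$ on $X$ and $g(\varphi)>\delta_1/4$ on $S$. Hence $Z_1$ is good, which contradicts minimality.

So the empty set is good. Taking $S=X$ gives a subsolution, and $w\in\mathcal S$.
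\end{proof}

\begin{proof}[Proof of $(3)\implies(1)$]
By (3), $w\in\mathcal N$, so Theorem~\ref{thm:component} gives a subsolution. Fix $\rho$, and apply Lemma~\ref{lem:solve} to $W+\eps$ with $\kappa=0$. By \eqref{eq:a} and $\Psi(X)=0$, the constant $a$ is $O(\eps)$. The bounds of Lemma~\ref{lem:estimates} are uniform as $\eps\to0$, and $Q\le K$ keeps the forms uniformly positive. So a subsequence of the normalized solutions converges smoothly to a solution of \eqref{eq:weighted}. This completes the proof of Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Takahashi}]
By \eqref{eq:basic-variation}, $\int_Xm_\varphi\chi_\varphi^n$ does not depend on $\varphi$. So $c+\theta(\chi_\varphi)=w(m_\varphi)$ for a fixed affine function $w$, and \eqref{eq:modified} is \eqref{eq:weighted} with $v=1$. Condition \eqref{eq:concave} holds, and $\Psi(X)=0$ by the choice of $c$. Since $\Pi$ is the convex hull of the images of the fixed points, $c+\min_X\theta(\chi)>0$ if and only if $\Psi>0$ at every fixed point. The corollary is therefore the equivalence of (1) and (3).
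\end{proof}

\end{document}
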